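\documentclass[prd,onecolumn,nofootinbib,notitlepage,floatfix]{revtex4-1}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\mpl}{M^2_{\rm pl}}
\newcommand{\lamt}{\lambda^3}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Well Tempered Cosmology: Sound Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A well tempered scalar field hides an arbitrary cosmological constant $\Lambda$, but the resulting de Sitter state often develops a gradient instability. We determine when this can be avoided in shift symmetric Horndeski gravity with a linear potential $\lambda^3\phi$, a coupling $M\phi R/2$, and final Hubble rate $h$. An action with a stable de Sitter future for every $\Lambda$ exists if and only if $M(\lambda^3+3h^2M)\ge0$. Necessity holds for arbitrary kinetic and braiding functions, well tempered or not, and sufficiency follows from explicit attractor solutions. We also classify the late time motion of the field, with sharp rates. Unless $\lambda^3=3h^2M$, stability forces the field velocity either to vanish or to diverge together with the Planck mass.
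\end{abstract}


\maketitle

\section{Introduction}

A scalar field that never comes to rest can evade Weinberg's theorem \cite{weinberg} and cancel a large vacuum energy. Self tuning \cite{fab4} achieves this by making the scalar equation trivial in the desired spacetime. Well tempering \cite{temper1,emond,tempds,tempmk,tempexp} instead makes it equivalent to one of the Friedmann equations.

With shift symmetry and luminal gravitational waves, the theory has two free functions of $X=\dot\phi^2/2$ and three mass scales. These are $\lambda$ from the linear potential, $M$ from the coupling to curvature, and the de Sitter rate $h$. Linder \cite{scales} solved the well tempering condition in general when $\lamt=3h^2M$. He also found solutions in which $X$ tends to a nonzero constant, both for this relation and for $M=0$, and left stability largely to be checked case by case. For $M=0$ a parametric solution was given in \cite{temper1}, integrated in \cite{bernardo}, and extended to teleparallel gravity in \cite{temptel}.

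Stability has been a recurring difficulty. Late time gradient instabilities appear in the main examples of \cite{temper1,tempds,tempmk}, and in the model of \cite{khan}, which drops the degeneracy condition. Appleby and Linder \cite{limits} met the same problem when they limited the velocity or acceleration of the field. They left open both the origin of the instability and whether actions with a pole could be viable.

Here we settle the late time problem for all three scales and arbitrary action functions. Call a solution {\it sound\/} if at all late times it has a positive Planck mass squared, no ghost, and no gradient instability. We show that there is an action having a sound solution with $H\to h>0$ for every $\Lambda$ if and only if
\be
M\,(\lamt+3h^2M)\ge0\,. \label{eq:main}
\ee
This follows from a classification of all sound solutions, given in Table~\ref{tab:fates}. The classification also shows that the relation $\lamt=3h^2M$ of \cite{scales} is necessary for $X$ to have a finite nonzero limit.

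One ingredient is borrowed from the no-go theorems for nonsingular cosmologies \cite{lmr,kobayashi,creminelli}: gradient stability makes a certain background quantity monotonic. We apply this to the future only, and combine it with the equation for the shift charge.

Section~\ref{sec:eqs} gives the field equations and soundness conditions, and solves the degeneracy condition for general scales. Section~\ref{sec:asym} contains the classification, the proof of Eq.~\eqref{eq:main}, the attractor analysis, and an extension to the remaining Horndeski terms. We conclude in Section~\ref{sec:concl}.

\section{Evolution Equations and Action Relations} \label{sec:eqs}

The action is
\be
S=\int d^4x\,\sqrt{-g}\left[\frac{F}{2}R+K(X)-G_3(X)\Box\phi-\lamt\phi-\Lambda+\mathcal{L}_m\right],\qquad F=\mpl+M\phi\,.
\ee
We assume only that $K$ and $G_3$ are twice continuously differentiable around the values of $X$ that the solution takes. They may be singular at a value that is approached asymptotically. Matter is conserved, has $\sigma\equiv\rho_m+P_m\ge0$, and dilutes away, $\rho_m\to0$.

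Let $v=\dot\phi$ and $g=XG_{3X}$, and let a subscript $v$ denote a derivative at fixed $H$. We define
\be
\gamma=g-\frac M2\,,\qquad Q=K_v+6H\gamma\,,\qquad u=Q+2MH\,,
\ee
where $Q$ is the shift charge density. For a spatially flat universe the field equations \cite{tempds,scales} become
\bea
3H^2F&=&\rho_m+\Lambda+\lamt\phi+vQ-K\,, \label{eq:fried}\\
2\gamma\dot v&=&vu+\sigma+2F\dot H\,, \label{eq:dh}\\
\dot Q+3HQ&=&-\lamt-3MH^2\,. \label{eq:charge}
\eea
With $\Gamma(v)=\int\gamma\,dv$, Eq.~\eqref{eq:dh} can also be written as
\be
2\,\frac{d}{dt}\left(\Gamma-FH\right)=vQ+\sigma\,. \label{eq:gam}
\ee

The scales will enter through
\be
\Delta=\lamt-3h^2M\,,\qquad u_*=-\frac{\Delta}{3h}\,,\qquad r=\frac{\lamt}{3h^2M}\quad(M\ne0)\,.
\ee
Equation~\eqref{eq:main} says that $M=0$ or $r\ge-1$. The reflection $\phi\to-\phi$ reverses the signs of $M$, $\lamt$ and $G_3$ and preserves $r$. We use it to take $v>0$ whenever $v$ has a fixed sign.

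The property functions \cite{bellsaw} are $\al_M=Mv/(HF)$, $\al_B=2v\gamma/(HF)$ and $\al_K=v^2Q_v/(H^2F)$. The kinetic coefficient of the scalar mode is
\be
\al\equiv\al_K+\frac32\al_B^2=\frac{v^2\,(FQ_v+6\gamma^2)}{H^2F^2}\,. \label{eq:ghost}
\ee
In terms of $\Theta=FH-v\gamma$, the sound speed of \cite{bellsaw} is given by
\be
\cC\equiv\frac12H^2F\al\,c_s^2=-\dot\Theta+\left(H+\frac{2\dot F}{F}\right)\Theta-\frac{\Theta^2}{F}-\frac\sigma2\,. \label{eq:c1}
\ee
Eliminating $\dot H$ with Eq.~\eqref{eq:dh} gives a second form,
\be
\cC=v\left[\dot y+Hy+\frac u2-\frac vF\left(y^2-M^2\right)\right],\qquad y\equiv\gamma+M\,. \label{eq:c2}
\ee
A solution is sound if it exists for all late times and there satisfies $F>0$, $\cC\ge0$, and $\al>0$ wherever $v\ne0$.

\subsection{Three Mass Scales} \label{sec:three}

``On shell'' means $H=h$ and $\rho_m=0$. Then $u$ is a function of $v$ alone, and Eqs.~\eqref{eq:dh} and \eqref{eq:charge} read
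\be
2\gamma\dot v=vu\,,\qquad \dot u=-3h(u-u_*)\,. \label{eq:shell}
\ee
They are compatible when
\be
vuu_v+6h\gamma\,(u-u_*)=0\,, \label{eq:degen}
\ee
which is the degeneracy condition of \cite{scales}.

Since Eq.~\eqref{eq:degen} is algebraic in $\gamma$, the parametric method of \cite{temper1,bernardo} carries over to $M\ne0$. Take $\Delta\ne0$. On an interval where $\gamma$, $u$ and $u_v$ are nonzero, the general solution is
\be
u=u_*(1-x)\,,\qquad x=\epsilon\,e^{-3N(v)}\,,\qquad
g=\frac M2+\frac{vN_v}{2h}\,u\,,\qquad K_v=(1-3vN_v)\,u-2Mh\,. \label{eq:general}
\ee
Here $\epsilon\ne0$ is a constant and $N(v)$ is any function with $N_v\ne0$. Equation~\eqref{eq:shell} gives $N(v(t))=ht$, up to the origin of time. So $N$ counts e-folds, and choosing $N(v)$ is the same as choosing the history of the field.

The on shell Friedmann equation is
\be
3h^2\mpl=\Lambda+\Delta\,\phi+E(v)\,,\qquad E=vQ-K\,,\qquad E_v=vu_v+6h\gamma\,. \label{eq:friedshell}
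\ee
By Eq.~\eqref{eq:shell}, $\dot E=-\Delta v$, so this holds at all times if it holds at one. For $\Delta\ne0$, any $\Lambda$ is therefore absorbed by the additive constant in $\phi$.

Let $\beta=\al_B/2$, so that $\Theta=hF(1-\beta)$, and let a prime denote $h^{-1}d/dt$. Equations~\eqref{eq:ghost}, \eqref{eq:c1} and \eqref{eq:shell} give
\be
\al=2\beta\left(3\beta+\frac{u'}{u}\right),\qquad
c_s^2=\frac{\beta'+(1-\beta)(\beta+\al_M)}{\beta\,(3\beta+u'/u)}\,,\qquad
\frac{u'}{u}=\frac{3x}{1-x}\,. \label{eq:cs}
\ee

\subsection{Two Mass Scales ($\lamt=3h^2M$)} \label{sec:delta0}

For $\Delta=0$, Eq.~\eqref{eq:degen} factors as $uE_v=0$, giving the two branches of \cite{scales}. If $E_v=0$, Eq.~\eqref{eq:friedshell} holds for only one value of $\Lambda$. On the other branch $u\equiv0$ and $v$ is constant, and Eq.~\eqref{eq:cs} applies with $u'/u$ replaced by zero.\footnote{On this branch the scalar equation holds identically on shell. We count it as well tempered, following \cite{scales}. Under the stricter definition of \cite{tempds}, the case $\Delta=0$ is self tuning rather than well tempered. All our examples with $\Delta\ne0$ meet the stricter definition at late times.}

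An example that works for every $\Lambda$, with $M\ge0$ and $v>0$, is
\be
g=\frac M2+\frac{h\mpl}{2v}\,,\qquad K=-3h^2\mpl\ln\frac{v}{v_0}-2Mhv\,. \label{eq:coast}
\ee
Equation~\eqref{eq:friedshell} fixes $\ln(v/v_0)=1-\Lambda/(3h^2\mpl)$. We have $\beta=\mpl/(2F)$ and $\al=6\beta^2$. The numerator of $c_s^2$ is $\beta(1-\beta)+\al_M(1-2\beta)$, which is positive once $F\ge\mpl$. The solution is therefore sound. For $M=0$ it has $c_s^2=1/3$, while for $M>0$ it eventually becomes superluminal.

\subsection{Two Mass Scales ($M=0$)} \label{sec:m0}

For $M=0$ and $\lambda\ne0$, degeneracy and stability can be solved together. With $q=1/\beta$, Eqs.~\eqref{eq:cs} and \eqref{eq:shell} become linear,
\be
q'=\left(1-c_s^2\,\frac{u'}{u}\right)q-\left(1+3c_s^2\right),\qquad
\left(\frac1v\right)'=-\frac{u\,q}{2h^2\mpl}\,. \label{eq:linear}
\ee
One may prescribe $c_s^2(N)\ge0$ and obtain $v(N)$, and hence the action, by quadratures. If $c_s$ is bounded then $q=O(e^N)$, and the no ghost condition $3+qu'/u>0$ holds automatically at late times.

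A simple explicit case is $N=v_0/v$, with $\lamt>0$ and $v_0=3h^3\mpl/\lamt$. Equation~\eqref{eq:general} gives
\be
g=\frac{h\mpl}{2v}\left(1-\epsilon\,e^{-3v_0/v}\right),\qquad
K_v=-\left(\frac{\lamt}{3h}+\frac{3h^2\mpl}{v}\right)\left(1-\epsilon\,e^{-3v_0/v}\right). \label{eq:model}
\ee
The field obeys $\lamt\phi=3h^2\mpl\ln(ht)-\Lambda+{\rm const}$. Since $\beta=(1-x)/2$,
\be
\al=\frac32\left(1+x^2\right),\qquad c_s^2=\frac{1+6x-x^2}{3\,(1+x^2)}\,.
\ee
For $0<\epsilon\le1/2$ this vacuum is ghost free and has $1/3<c_s^2<1$, for all $X>0$ and all $\Lambda$.

The $M=0$ solution of \cite{scales} behaves differently. It has $u=c/v$, so Eq.~\eqref{eq:degen} gives $\beta\propto(1-x)/x$. This grows as $a^3$, and $c_s^2\to-1/3$.

More generally, a vacuum in which the field does not slow down has a limited lifetime. Suppose $\cC\ge0$ for $0\le N\le N_f$, so that $(1-1/\beta)'\ge1-1/\beta$ wherever $\beta\ne0$. A value $\beta>2$ then leads to a divergence within $\ln2$ e-folds to the future, and a value $\beta<-1$ to one within $\ln2$ e-folds to the past. Thus $|\beta|\le2$ on $[\ln2,\,N_f-\ln2]$, and there
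\be
\left|\left(1/v\right)'\right|\ge\frac{|\lamt|\,|1-x|}{12h^3\mpl}\,.
\ee
The integral of $|1-x|$ over an interval of $N$ falls short of the length of the interval by at most $\int_0^2(1-|1-x|)\,dx/(3x)=(2/3)\ln2$. If $|v|$ is nondecreasing from $|v_i|$, the total variation of $1/v$ is at most $1/|v_i|$. Since $(8/3)\ln2<2$, we obtain
\be
N_f<2+\frac{12h^3\mpl}{|\lamt v_i|}\,. \label{eq:life}
\ee
For example, if the potential energy changes by $3h^2\mpl$ or more per Hubble time, soundness is lost within six e-folds, whatever $K$ and $G_3$ may be.

\section{Asymptotic Behaviors} \label{sec:asym}

\subsection{Late Time Fates of the Field} \label{sec:fates}

We now drop the degeneracy condition and restore matter. We show that for $\Delta\ne0$, {\it every sound solution with $H\to h>0$ has one of the behaviors in Table~\ref{tab:fates}.}

\begin{table}[h]
\begin{tabular}{l|c|c|l|l}
\hline
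Fate & $\ \lim X\ $ & $\lim|\phi|$ & Scales & Constraint\\
\hline
Freezing & $0$ & finite & any & $\Delta\,F_\infty=\lamt\mpl-M(\Lambda-K_0)$\\
Creeping & $0$ & $\infty$ & $M=0$ & $0<\lamt\phi\le[6h^2\mpl+o(1)]\ln t$\\
Creeping & $0$ & $\infty$ & $r>1$ & $\limsup\,(\ln F/\ln t)\le2/(1+r)$\\
Runaway & $\infty$ & $\infty$ & $-1\le r<1$ & $\liminf\,(\ln F/\ln t)\ge2/(1+r)$\\
Runaway & $\infty$ & $\infty$ & $r>1$ & $\limsup\,\al_M\ge(r-1)/2$\\
\hline
\end{tabular}
\caption{All sound de Sitter futures for $\lamt\ne3h^2M$. Here $K_0=\lim_{X\to0}K$ and $F_\infty=\lim F$. In the last three rows $M\ne0$ and $F\to\infty$. At $r=-1$ the exponent $2/(1+r)$ is read as infinite.}
\label{tab:fates}
\end{table}

Equation~\eqref{eq:charge} is linear in $Q$ with positive damping. Therefore
\be
Q\to Q_*=-\frac{\lamt+3h^2M}{3h}\,,\qquad u\to u_*\,. \label{eq:qlim}
\ee
If $v$ vanishes at arbitrarily late times, Eq.~\eqref{eq:fried} with $\Delta\ne0$ shows that $\phi$ converges along those times. As $\phi$ is monotonic between them, it converges altogether. So either $\phi$ converges, or it diverges with $v$ of one sign.

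\subsubsection{Bounded field}

If $\phi$ converges, Eq.~\eqref{eq:fried} shows that $K-vQ$ tends to a constant $K_0$. Suppose $v$ has no limit, finite or infinite. Then every value in some open interval is taken at arbitrarily late times. On that interval $K=K_0+Q_*v$, and by Eq.~\eqref{eq:qlim} also $K_v+6h\gamma=Q_*$. Hence $\gamma=Q_v=0$ there, contradicting $\al>0$.

Thus $v$ has a limit, which must be zero because $\phi$ converges. It follows that $K_0=\lim_{X\to0}K$, a number fixed by the action. The limit of Eq.~\eqref{eq:fried}, multiplied by $M$, is
\be
\Delta\,F_\infty=\lamt\mpl-M(\Lambda-K_0)\,. \label{eq:finf}
\ee
This is the first row of the table.

\subsubsection{Unbounded field}

Take $v>0$ and $\phi\to\infty$, so that $F>0$ requires $M\ge0$. We need three estimates.

First, Eq.~\eqref{eq:c1} and $\cC\ge0$ give the monotonicity property of \cite{lmr,kobayashi,creminelli}, in the form
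\be
\dot z\le-aFz^2\,,\qquad z=\frac{\Theta}{aF^2}\,. \label{eq:ricc}
\ee
If $z$ were ever negative it would stay negative, with $d(1/z)/dt\ge aF$. Since $\int aF\,dt$ diverges, $1/z$ would reach zero in a finite time, which is impossible. So $\Theta\ge0$, that is,
\be
v\gamma\le FH\,. \label{eq:upper}
\ee
Second, Eq.~\eqref{eq:c2} gives
\be
\dot y+Hy\ge\frac{\Delta}{6h}-MH\al_M+o(1)\,. \label{eq:lower}
\ee
Third, $\int\sigma\,dt$ converges because $\dot\rho_m=-3H\sigma$. Integrating Eq.~\eqref{eq:gam} with Eq.~\eqref{eq:qlim} then yields
\be
\Gamma(v(t))=\left[-\frac{\Delta}{6h}+o(1)\right]\phi(t)\,. \label{eq:key}
\ee

Let $(v_-,v_+)$, with $0\le v_-<v_+\le\infty$, be the maximal open interval of positive velocities that contains the solution and on which the action is regular. By Eq.~\eqref{eq:key}, $\Gamma$ diverges. So $v(t)$ leaves every compact subinterval for good, and tends to one endpoint. Every velocity near that endpoint is taken at a late time, so late time bounds on $\gamma$ are bounds on the function $\gamma(v)$ near the endpoint. There are four cases.

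(i) $\Delta<0$ and $v\to v_-$. Here $v$ is bounded, and so is $\al_M$. Equation~\eqref{eq:lower} then bounds $\gamma$ from below, so $\Gamma$ is bounded above as $v$ decreases to $v_-$. This contradicts Eq.~\eqref{eq:key}.

(ii) $\Delta>0$ and $v\to v_+$. Suppose that $M=0$, or that $\limsup\al_M<\Delta/(6h^2M)=(r-1)/2$. The right side of Eq.~\eqref{eq:lower} eventually exceeds a positive constant, so eventually $y>0$. Then $\Gamma+Mv$ increases with $v$ near $v_+$. But $Mv=H\al_MF$ and Eq.~\eqref{eq:key} give
\be
\Gamma+Mv=-\left[\frac{\Delta}{6h}-MH\al_M+o(1)\right]\phi\ \to\ -\infty\,,
\ee
a contradiction. Hence $M>0$ and $\limsup\al_M\ge(r-1)/2>0$. As $F\to\infty$, the velocity is unbounded and $v_+=\infty$. This is the last row of the table.

In the remaining two cases, put $\ell=|\ln(v/v_1)|$ for a fixed $v_1$ in the interval. Near the endpoint $d|\Gamma|/d\ell=v\gamma$, and Eqs.~\eqref{eq:upper} and \eqref{eq:key} give
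\be
\frac{d|\Gamma|}{d\ell}\le h\mpl+o(1)\quad[M=0]\,,\qquad
\frac{d|\Gamma|}{d\ell}\le\left[\frac{2}{|r-1|}+o(1)\right]|\Gamma|\quad[M>0]\,.
\ee
So $\Gamma$ can diverge only if $\ell\to\infty$, and the endpoint is $0$ or $\infty$. Integrating, and using Eq.~\eqref{eq:key} again,
\be
\ell\ge\left[\frac{|\lamt|}{6h^2\mpl}-o(1)\right]\phi\quad[M=0]\,,\qquad
\ell\ge\left[\frac{|r-1|}{2}-o(1)\right]\ln\phi\quad[M>0]\,. \label{eq:ell}
\ee

(iii) $\Delta<0$ and $v\to v_+=\infty$. For $M=0$, Eq.~\eqref{eq:ell} makes $\dot\phi$ at least exponential in $\phi$. The field then diverges in finite time, which is excluded. For $M>0$ it gives $\dot\phi\ge\phi^{(1-r)/2-o(1)}$, and the field again diverges in finite time if $r<-1$. For $-1\le r<1$, integration gives the fourth row.

(iv) $\Delta>0$ and $v\to v_-=0$. For $M=0$ we have $\ln\dot\phi\le-[\lamt/(6h^2\mpl)-o(1)]\phi$, and for $M>0$ we have $\dot\phi\le\phi^{(1-r)/2+o(1)}$. Integration gives the second and third rows. This completes the classification.

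The table answers the questions of \cite{limits} for this class of actions. When $\Delta\ne0$, no sound solution approaches a finite nonzero velocity, whether or not the action has a pole there. A nonzero limiting acceleration gives $\phi\propto t^2$, and requires $M\ne0$ and $0\le r<1$.

The origin of the instability can also be read off. The tadpoles keep $u$ away from zero, so the term $vu$ in Eq.~\eqref{eq:dh} must be balanced by the braiding term $\al_BHF\,\dot v/v$. Gradient stability limits the braiding, so $\ln v$ must keep changing. A field that keeps speeding up can do so forever only if $F$ grows fast enough.

\subsection{Sound Mass Scales} \label{sec:sound}

Suppose Eq.~\eqref{eq:main} fails, so that $M\ne0$ and $r<-1$. Only freezing is then possible. Equation~\eqref{eq:finf} and $F_\infty\ge0$ require
\be
\Lambda\ge K_0+3h^2r\,\mpl\,.
\ee
No action works for every $\Lambda$, which proves necessity. On the half line that remains, a change in $\Lambda$ goes directly into the final Planck mass.

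For sufficiency, $\Delta=0$ is covered by Eq.~\eqref{eq:coast}, and $M=0$, $\lambda\ne0$ by Eq.~\eqref{eq:model}. Two families of the solutions \eqref{eq:general} cover the rest. They also show that every row of the table occurs and that its constants are optimal.

{\it Power laws.} Take $v=v_0N^{p-1}$ with $M>0$, $p>0$ and $p\ne1$. Then $\gamma=Nu/[2h(p-1)]$ and $F=Mv_0N^p/(hp)+{\rm const}$, where only the constant depends on $\Lambda$. At late times $\beta'$, $\al_M$ and $u'/u$ tend to zero, and
\be
\beta\to\beta_*=\frac{p\,(1-r)}{2(p-1)}\,,\qquad \al\to6\beta_*^2\,,\qquad c_s^2\to\frac{1-\beta_*}{3\beta_*}\,. \label{eq:power}
\ee
For any $r>-1$ with $r\ne1$, choose
\be
\max\left\{\frac14,\ \frac{1-r}{2}\right\}<\beta_*<1\,,\qquad p=\frac{2\beta_*}{2\beta_*+r-1}\,.
\ee
The vacuum is then sound and eventually subluminal for every $\Lambda$, though the time at which it becomes so depends on $\Lambda$. As $\beta_*\to1$ we have $p\to2/(1+r)$, so the third and fourth rows are sharp.

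For $M=0$ take $p=0$. The limits of $\al$ and $c_s^2$ in Eq.~\eqref{eq:power} hold with $\beta_*=\lamt v_0/(6h^3\mpl)$, and $\lamt\phi\simeq6\beta_*h^2\mpl\ln t$. Letting $\beta_*\to1$ shows that the second row is sharp.

{\it Exponentials.} Take $v=v_0e^{nN}$, so that $\gamma=u/(2nh)$. The functions $g$ and $K_v$ are then sums of powers, of the kind studied in \cite{tempds,tempexp}. The case $n=3$ is the main example of \cite{tempds}. For $M>0$ and $n>0$,
\be
\beta=\frac{1-r}{2}\,\frac{1-x}{1+C_\Lambda e^{-nN}}\,,\qquad \al_M\to n\,,
\ee
with $C_\Lambda$ a constant depending on $\Lambda$. For $r>1$ the numerator of $c_s^2$ tends to $\frac12(1+r)[n-\frac12(r-1)]$. Every $n>(r-1)/2$ is therefore sound, and the last row is sharp.

At the boundary $r=-1$, choose $n>3$ and $\epsilon>0$. Then $1-\beta\simeq x$ and $\beta'\simeq3x$ for any $C_\Lambda$, so
\be
\al\to6\,,\qquad c_s^2\simeq\frac{4+n}{3}\,x>0\,.
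\ee
The boundary case is sound for every $\Lambda$. This completes the proof of Eq.~\eqref{eq:main}.

Freezing is realized by $-1<n<0$, for any $\Lambda$ that makes $F_\infty>0$. In this case $Q_v\to0$ and $\gamma\to u_*/(2nh)$, so there is no ghost, and Eq.~\eqref{eq:c2} gives
\be
\frac{\cC}{v}\to\frac{(1+n)\,u_*}{2n}+Mh\,.
\ee
For any $\Delta\ne0$ we can choose $n$ so that this limit is nonzero. It changes sign with $(M,\lamt)\to(-M,-\lamt)$, so it is positive for one of the two directions of roll.

Finally, {\it a sound future with bounded Planck mass exists for every $\Lambda$ only if $M=0$.} For $M\ne0$ and $\Delta\ne0$, bounded $F$ means freezing, and Eq.~\eqref{eq:finf} confines $\Lambda$ to a half line. For $M\ne0$ and $\Delta=0$, the velocity has no late zeros, since $v=0$ gives $Q=-3MH$ while $Q_*=-2Mh$. A bounded field then converges, the derivation of Eq.~\eqref{eq:finf} applies, and that equation fixes $\Lambda$.

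\subsection{Late Time de Sitter Attractor} \label{sec:attr}

The linear response of $H$ can be found in closed form for all of these vacua. We perturb the homogeneous solution at fixed $\Lambda$ and treat matter as first order. With $\Pi=FH-\Gamma$, Eqs.~\eqref{eq:fried} and \eqref{eq:gam} give
\bea
6h\,\dl\Pi&=&\rho_m+(\lamt+3Mh^2)\,\dl\phi+v\,\dl Q\,, \label{eq:lincon}\\
2\,\dl\dot\Pi&=&-Q\,\dl v-v\,\dl Q-\sigma\,.
\eea
Combining these with Eq.~\eqref{eq:charge},
\be
\frac{d}{dt}\left[a^3\left(Q\,\dl\phi+2\,\dl\Pi\right)\right]=-a^3P_m\,.
\ee
The quantity in round brackets equals $u\,\dl\phi-2\gamma\,\dl v+2F\,\dl H$.

Equation~\eqref{eq:lincon} can be rewritten as $6\Theta\,\dl H=\rho_m+\Delta\,\dl\phi+E_v\,\dl v$. The degeneracy condition gives $(1-x)E_v=6h\gamma$, and $(1-x)\Delta=-3hu$. Multiplying the rewritten equation by $(1-x)/(3h)$ therefore eliminates $\dl\phi$ and $\dl v$ together, leaving
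\be
2F\left[x+(1-x)\beta\right]\dl H=\frac{1}{a^3}\left({\rm const}-\int a^3P_m\,dt\right)-\frac{(1-x)\,\rho_m}{3h}\,. \label{eq:resp}
\ee
This also holds on the branch $u\equiv0$, with $x=0$.

For dust and radiation the right side is $O(a^{-3})$. All our examples have $x/\beta\to0$, so
\be
\dl H=O\!\left(\frac{1}{a^3F|\beta|}\right),
\ee
which decays exponentially in each case. This reproduces the rate $a^{-6}$ found for the model of \cite{temper1}, where $\beta\propto a^3$. For $M=\lambda=0$ it gives $a^{-3}$, as in \cite{bernardo}, without the factor $K_X$ in the exponent quoted in \cite{scales}.

For the field, Eq.~\eqref{eq:dh} gives, when $\Delta\ne0$,
\be
\frac1h\frac{dN(v)}{dt}-1=\frac1u\left[(6\gamma+2M)\,\dl H+\frac{\sigma+2F\,\dl\dot H}{v}\right].
\ee
For the power laws and growing exponentials, $\gamma$, $1/v$ and $F/v$ are $O(t)$, so the right side is $O(ta^{-3})$. For freezing it is $O(a^{-3-2n})$. Both are integrable, so the perturbation reduces at late times to a shift in the origin of time. For Eq.~\eqref{eq:coast}, the linearized Friedmann equation gives $\dl v\to0$ directly. All the examples are thus linear attractors.

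\subsection{Quartic and Quintic Terms} \label{sec:full}

The restriction at bounded Planck mass survives in the full shift symmetric theory, and for flat as well as de Sitter futures. Add to $G_4=(\mpl+M\phi)/2$ any function of $X$, and include any $G_5(X)$. The background equations of \cite{kyy} still take the form \eqref{eq:dh} and \eqref{eq:charge}, now with
\bea
F&=&2G_4-4XG_{4X}-2HvXG_{5X}\,,\\
Q&=&K_v+6Hg-3MH+6H^2v\,(G_{4X}+2XG_{4XX})+2H^3X\,(3G_{5X}+2XG_{5XX})\,,
\eea
and with $\gamma=\frac16\,\partial Q/\partial H$, $u=Q+2MH$ and $\Theta=FH-v\gamma$. In Eq.~\eqref{eq:c1} the term $\Theta^2/F$ is multiplied by the squared tensor speed $c_T^2$ \cite{bellsaw}.

Consider a solution with $\cC\ge0$, $H\to h\ge0$, $\dot H\to0$ and $\int a\,dt=\infty$. Let $F$ and $c_T^2$ stay between positive constants. Let $\sigma\ge0$ be bounded, and tend to zero if $h>0$. We show that {\it $\Delta\ne0$ implies $X\to0$.}

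The argument following Eq.~\eqref{eq:ricc} again gives $\Theta\ge0$. Moreover $\vartheta=\Theta/F^2$ obeys $\dot\vartheta\le H\vartheta-Fc_T^2\vartheta^2$, so it is bounded above. Hence $v\gamma$ is bounded.

If $h>0$, then $u\to u_*\ne0$. If $h=0$, then $\dot Q=-\lamt+o(1)$ in any bounded range of $Q$, so $|Q|$ and $|u|$ diverge. In both cases $|u|$ stays away from zero and $(\sigma+2F\dot H)/u\to0$.

Now multiply Eq.~\eqref{eq:dh} by $v$. There is a $k>0$ such that, for each $\varepsilon>0$ and at late enough times,
\be
|\dot v|\ge kv^2\qquad{\rm whenever}\quad|v|\ge\varepsilon\,.
\ee
If $|v|$ were increasing at such a time, it would continue to increase and would diverge in finite time. So it decreases, falls below $\varepsilon$, and cannot return. Therefore $v\to0$.

Suppose in addition that $Q+3MH\to0$ as $v\to0$, as is true for any action smooth at $X=0$. Then $Q\to-3Mh$, which requires $h>0$ and $\lamt=6h^2M$. For $M=0$ and $\lambda\ne0$, no such action has a stable future of the kind considered. This includes the actions of \cite{khan} and the minimally coupled, shift symmetric Galileons of \cite{tempmk,tadpole}. Smooth quartic and quintic terms cannot repair them.

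\section{Conclusions} \label{sec:concl}

Degeneracy can be arranged for any values of the three mass scales, but soundness cannot be arranged for every $\Lambda$ unless $M(\lamt+3h^2M)\ge0$. When this inequality holds, we have given explicit solutions of the degeneracy condition that are sound linear attractors for every $\Lambda$. Except when $\lamt=3h^2M\ne0$, they can also be chosen subluminal at late times.

The relation $\lamt=3h^2M$ is the only one that lets a sound field approach a constant nonzero velocity. For all other scales the velocity vanishes, or else it diverges and takes the Planck mass with it. If the Planck mass is to stay bounded for every $\Lambda$, then $M=0$. With a linear potential the field must then slow down, and the action cannot be smooth at $X=0$. Equation~\eqref{eq:model} is an example, in which the field creeps logarithmically up its potential and $c_s^2\to1/3$.

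These results are classical and concern the asymptotic future. A model excluded here may still describe a finite epoch, limited in the minimally coupled vacuum by Eq.~\eqref{eq:life}. We have not shown that the sound examples also have viable radiation and matter eras, nor examined the strong coupling scale as $X\to0$. Late time soundness constrains the free function $N(v)$ only near one end of its range, so the rest of it remains available for fitting the earlier history.

\end{document}
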